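\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\full}{{\rm full}}
\newcommand{\new}{{\rm new}}
\newcommand{\mn}{{\rm min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Counting the dimensions of spaces of cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Booker and Lee on the number of distinct dimensions of $S_k(\Gamma_0(N))$, and of its new and twist-minimal subspaces, as $N$ varies. A single inequality yields both the upper and the lower bound, for all three spaces at once.
\end{abstract}
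\maketitle

\section{Introduction}
Martin \cite[Conjecture~27]{Martin} expected the sequence $\dim S_2^\new(\Gamma_0(N))$ to omit no non-negative integer. Ross found that it omits $67846$ \cite{Ross1}, and went on to predict that it omits almost all integers \cite[Conjecture~6.1]{Ross2}. The corresponding statement for $S_2(\Gamma_0(N))$ had been proved by Csirik, Wetherell and Zieve \cite{CWZ}. Booker and Lee \cite{BL} settled Ross's conjecture in a quantitative form, for every even weight and three families of spaces, by reducing it to Ford's theorem \cite{Ford} on the values of functions resembling Euler's totient. This note gives a simpler proof of their result.

For $k\in2\N$, write $d_k^\full(N)$, $d_k^\new(N)$ and $d_k^\mn(N)$ for the dimensions of $S_k(\Gamma_0(N))$, its new subspace and its twist-minimal subspace. The last of these is spanned by the newforms that are not twists of a newform of smaller level (with any character). For $\star\in\{\full,\new,\mn\}$, let $D_k^\star(x)$ be the number of distinct values of $d_k^\star$ in $\bigl[0,\frac{k-1}{12}x\bigr]$.

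\begin{theorem}[\cite{BL}, Theorem~1.1]\label{thm:main}
Let $C=0.8178146\ldots$ be Ford's constant \cite[(1.5)]{Ford}. If $x\ge16$, $k\in2\N$ and $\star\in\{\full,\new,\mn\}$, then
\[
D_k^\star(x)=\frac{x}{\log x}
\exp\!\left(C\log^2\!\left(\frac{\log\log x}{\log\log\log x}\right)+O(\log\log\log x)\right),
\]
with an absolute implied constant.
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item Like \cite{BL}, we take as given Ford's theorem and the formulae of Martin \cite{Martin} and Child \cite{Child}. We use no result of \cite{BL}, but we keep its starting point: the dimension differs from a multiplicative main term by a quantity that takes few values once the squarefull part of $N$ and the number of its prime factors are restricted.

Booker and Lee then discard the atypical levels by counting them. This needs a large deviation bound for the number of prime factors, a Tauberian estimate and tail bounds for squarefull numbers, and the full space needs separate arguments for its upper and lower bounds. We count values of the main term instead of levels. There is then no exceptional set to estimate, and the inequality \eqref{eq:key} replaces all of these steps.
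\item What makes this possible is that many prime factors force the main term to be divisible by a large power of $2$ (Lemma~\ref{lem:two}). This idea is due to Pillai \cite{Pillai} in the case of totients. It was applied to $d_2^\full$ in \cite[\S6]{CWZ}, where squarefree levels with a fixed number of prime factors are also used to obtain a lower bound.
\item Child's formula does not cover the trivial character when $\ord_2(N)\in\{4,6,8,\ldots\}$, and at those levels the twist-minimal space is zero. They should be excluded from \cite[Theorem~2.3]{BL}, which gives $d_4^\mn(16)=1$ although the only newform in $S_4(\Gamma_0(16))$ is a twist of one of level $8$. The proof below allows for this.
\end{enumerate}
\end{remarks}

\section{Dimension formulae}
We need only the shape of the formulae, the values of their terms at primes, and crude bounds at higher prime powers. Call $N$ \emph{admissible} unless $\star=\mn$ and $\ord_2(N)\in\{4,6,8,\ldots\}$. Squarefree levels are always admissible.

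\begin{proposition}[\cite{Martin}, \cite{Child}, \cite{AL}]\label{prop:dim}
Let $k\in2\N$ and $\star\in\{\full,\new,\mn\}$. If $N$ is not admissible then $d_k^\star(N)=0$. If $N$ is admissible then
\begin{equation}\label{eq:dim}
d_k^\star(N)=\frac{k-1}{12}\psi(N)+\sum_{i\in\{0,2,3,\infty\}}c_i(k)\nu_i(N),
\end{equation}
where $|c_i(k)|\le1$, and $\psi\colon\N\to\N$ and $\nu_i\colon\N\to\Z$ are multiplicative functions depending only on $\star$. At primes,
\begin{equation}\label{eq:primes}
\psi(p)=p\pm1,\quad
\nu_0(p)=\pm1,\quad
\nu_2(p)=\bigl(\tfrac{-4}{p}\bigr)\pm1,\quad
\nu_3(p)=\bigl(\tfrac{-3}{p}\bigr)\pm1,\quad
\nu_\infty(p)=1\pm1,
\end{equation}
with the upper signs for $\star=\full$ and the lower signs otherwise. At all prime powers,
\begin{equation}\label{eq:powers}
\psi(p^e)\ge p^e/8
\quad\text{and}\quad
|\nu_i(p^e)|\le2p^{e/2}.
\end{equation}
\end{proposition}

\begin{proof}
For the full and new spaces, \eqref{eq:dim} is \cite[Proposition~12 and Theorem~1]{Martin}, with $\nu_0=1$ and $\nu_0=\mu$ respectively. The functions $\nu_2$ and $\nu_3$ defined there satisfy \eqref{eq:primes} and take values in $\{0,\pm1,\pm2\}$ at all prime powers.

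Now let $\star=\mn$. By \cite[Theorem~4.4(iii)]{AL}, a newform of trivial character and level $N$ is a twist of a newform of smaller level whenever $\ord_2(N)$ is even and at least $4$. This is the first assertion. For every other $N$, the trivial character is twist-minimal in the sense of \cite[Definition~2.1]{Child}. So \cite[Theorem~2.1]{Child} applies, and expresses the trace $d_k^\mn(N)$ of $T_1$ as $C_1-C_2-C_3+C_4$. Here $C_1=\frac{k-1}{12}\psi(N)$ with $\psi$ as in the table below; $C_3$ is $\frac12$ for $N=1$ and $0$ otherwise; and $C_4$ is $\mu(N)$ for $k=2$ and $0$ otherwise. These are the main term and the terms $i=\infty$ and $i=0$. Finally,
\[
C_2=\sum_{t\in\{0,\pm1\}}\frac{\rho_t^{k-1}-\bar\rho_t^{\,k-1}}{w_t(\rho_t-\bar\rho_t)}
\prod_{p^e\parallel N}S_p^\mn(p^e,1,t,1),
\]
where $\rho_t^2-t\rho_t+1=0$, $w_0=4$ and $w_{\pm1}=6$. Since $|\rho_t|=1$, each fraction has modulus less than $\frac12$. Child's local factor $S_p^\mn(p^e,1,t,1)$ is even in $t$, equals $\bigl(\frac{t^2-4}{p}\bigr)-1$ for $e=1$, lies in $\{0,\pm1,2\}$ for $e=2,3$, and vanishes for $e\ge4$. So $t=0$ supplies the term $i=2$, and $t=\pm1$ the term $i=3$.

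The same sources give the following values at $p^e$, from which the rest of \eqref{eq:primes} and \eqref{eq:powers} is immediate.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ccc}
&&e=1&e=2&e\ge3\\\hline
\full&\psi&p+1&p(p+1)&p^{e-1}(p+1)\\
&\nu_\infty&2&p+1&p^{\lfloor e/2\rfloor}+p^{\lfloor(e-1)/2\rfloor}\\\hline
\new&\psi&p-1&p^2-p-1&p^{e-3}(p-1)^2(p+1)\\
&\nu_\infty&0&p-2&p^{e/2-2}(p-1)^2\text{ if }2\mid e,\text{ else }0\\\hline
\mn&\psi&p-1&(p-1)^2/\gcd(2,p-1)&p^{e-3}(p-1)^2(p+1)/\gcd(2,p-1,e)\\
&\nu_\infty&0&0&0
\end{array}
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Fix $\star$. All implied constants, and the meaning of ``large $x$'', are independent of $k$. The letter $m$ denotes a squarefree number, $\omega(m)$ its number of prime factors, and $h$ a squarefull number (possibly $1$). Every $N$ is uniquely a product $hm$ with $\gcd(h,m)=1$. As each $h$ has the form $a^2b^3$, the sum $\sum_hh^{-s}$ converges for $s>\frac12$.

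Put $\Delta(N)=\frac{12}{k-1}d_k^\star(N)-\psi(N)$. By \eqref{eq:dim}, \eqref{eq:powers} and the divisor bound $2^{\omega(N)}\ll_\varepsilon N^\varepsilon$,
\begin{equation}\label{eq:size}
\psi(N)\gg N^{9/10}\quad\text{for all }N,
\qquad
\Delta(N)\ll N^{3/5}\ll\psi(N)^{2/3}\quad\text{for admissible }N.
\end{equation}

Let $V(x)$ be the number of distinct values of $\psi$ up to $x$. For $j\ge0$, let $W_j(x)$ be the number of those values that have the form $\psi(m)$ with $\omega(m)=j$. Set
\[
M(x)=\max_{j\ge0}W_j(x)
\quad\text{and}\quad
S(x)=\sum_h\sum_{j\ge0}W_j\!\left(\frac{x}{\psi(h)}\right).
\]
Since $\psi$ is multiplicative,
\begin{equation}\label{eq:sandwich}
M(x)\le V(x)\le S(x).
\end{equation}
We first trap $D_k^\star$ between the same two functions, and then show that they are close together.

\begin{lemma}\label{lem:compare}
For large $x$, we have $M(x/2)\ll D_k^\star(x)\ll S(2x)$.
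\end{lemma}
\begin{proof}
Fix $h$ and $j$, and consider the admissible levels $N=hm$ with $\gcd(h,m)=1$ and $\omega(m)=j$. By \eqref{eq:primes}, each $\nu_i(m)$ lies in $\{0,\pm1,\pm2^{j-1},\pm2^j\}$. As $\nu_i(N)=\nu_i(h)\nu_i(m)$, it follows that $\Delta(N)$ takes at most $7^4$ values on these levels. Hence either of $d_k^\star(N)$ and $\psi(m)$ determines the other up to $7^4$ possibilities. Moreover, for large $x$, \eqref{eq:size} gives
\[
\psi(N)\le\frac x2
\quad\Longrightarrow\quad
d_k^\star(N)\le\frac{k-1}{12}x
\quad\Longrightarrow\quad
\psi(N)\le2x.
\]
The first implication, with $h=1$, shows that $W_j(x/2)\le7^4D_k^\star(x)$ for every $j$. The second shows that our levels contribute at most $7^4W_j(2x/\psi(h))$ to $D_k^\star(x)$. Now sum over $h$ and $j$. The inadmissible levels add only the value $0$, which is harmless because $S(2x)\ge1$.
\end{proof}

\begin{lemma}\label{lem:two}
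For all $y>0$ and $j\ge0$, we have $W_j(y)\le2^{1-j}y$.
\end{lemma}
\begin{proof}
Since $\psi(p)$ is even for every odd prime $p$, the number $2\psi(m)$ is a positive multiple of $2^{\omega(m)}$.
\end{proof}

In the next statement, $\log_r$ is the $r$-fold iterated logarithm.

\begin{proposition}[\cite{Ford}, Theorems~1 and~14]\label{prop:ford}
Let $f\colon\N\to\N$ be multiplicative. Suppose that $f(p)-p$ takes finitely many values on the primes, none of them zero, and that $\sum_hh^\delta/f(h)<\infty$ for some $\delta>0$. Then for large $x$, the number of distinct values of $f$ up to $x$ is $\asymp_fF(x)$, where
\[
F(x)=\frac{x}{\log x}\exp\Bigl(C(\log_3x-\log_4x)^2+C'\log_3x-\bigl(C'+\tfrac12-2C\bigr)\log_4x\Bigr)
\]
and $C'=2.1769687\ldots$.
\end{proposition}

By \eqref{eq:primes} and \eqref{eq:size}, this applies to $f=\psi$ with $\delta=\frac1{10}$, so $V(x)\asymp F(x)$. Since $xF'(x)/F(x)\to1$, we deduce that for large $x$,
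\begin{equation}\label{eq:regular}
V(x)\gg\frac{x}{\log x},\qquad
V(2x)\asymp V(x),\qquad
\frac{V(y)}{y^{9/10}}\ll\frac{V(x)}{x^{9/10}}\quad\text{for }0<y\le x.
\end{equation}
For the last estimate, note that $F(y)/y^{9/10}$ is eventually increasing, while $V(y)/y^{9/10}\le y^{1/10}$ is bounded for bounded $y$.

We can now prove the theorem. Let $x$ be large and take $y=x/\psi(h)$. By Lemma~\ref{lem:two}, \eqref{eq:regular} and the bound $\psi(h)\gg h^{9/10}$,
\[
W_j(y)\le\min\bigl\{V(y),2^{1-j}y\bigr\}
\ll h^{-4/5}\,V(x)\min\bigl\{1,2^{-j}\log x\bigr\}.
\]
We also have $W_j(y)\le M(x)$. Multiplying these two bounds with exponents $\frac23$ and $\frac13$ and summing, we find that
\[
S(x)\ll M(x)^{1/3}V(x)^{2/3}\sum_hh^{-8/15}\sum_{j\ge0}\min\bigl\{1,2^{-j}\log x\bigr\}^{2/3}.
\]
The sum over $h$ converges, as $\frac8{15}>\frac12$. The sum over $j$ consists of $O(\log\log x)$ terms equal to $1$, followed by a geometric series. Therefore
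\begin{equation}\label{eq:key}
S(x)\ll M(x)^{1/3}V(x)^{2/3}\log\log x.
\end{equation}
Combining this with each half of \eqref{eq:sandwich} in turn gives $S(x)\ll V(x)\log\log x$ and $V(x)\ll M(x)(\log\log x)^3$. By Lemma~\ref{lem:compare} and $V(2x)\asymp V(x)$, it follows that
\[
\frac{V(x)}{(\log\log x)^3}\ll D_k^\star(x)\ll V(x)\log\log x.
\]
As $V(x)\asymp F(x)$, this proves Theorem~\ref{thm:main} for all $x\ge x_0$, where $x_0\ge16$ is an absolute constant.

Finally, let $16\le x\le x_0$. Since $d_k^\star(1)\le\frac{k}{12}\le\frac{k-1}{12}x$, we have $1\le D_k^\star(x)\le D_k^\star(x_0)\ll1$. Since also $\log\log\log x\ge\log\log\log16>0$, the error term in the theorem absorbs this range. \qed

\end{document}
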